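# A SHORT PROOF OF THE FALSE DISCOVERY EXPANSIONS UNDER DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Wu (2008) obtained Bahadur-type expansions, with remainder $O_{\mathbb P}(n^{-3/4})$, for the Benjamini–Hochberg threshold and false discovery proportion when the true and false hypotheses form a dependent field. We derive them from one exact identity and Doob's inequality. The same martingale gives the other limit theorems of that paper and corrects the limit law at the critical level.

**1. Introduction.** Consider $n$ null hypotheses with $p$-values $X_1,\dots,X_n$, and let $H_i$ be $0$ or $1$ according as the $i$th is true or false. At level $\alpha\in(0,1)$, the procedure of Benjamini and Hochberg (BH) [1] rejects the hypotheses with the $R$ smallest $p$-values. Here $R$ is the largest $k\in\{0,\dots,n\}$ such that at least $k$ of the $p$-values are at most $\alpha k/n$. If $V$ of the rejected hypotheses are true, the false discovery proportion (FDP) is $V/(R\vee1)$.

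Wu [14] studied these quantities when the $H_i$ are dependent and the $p$-values are independent given the $H_i$. The main result there is an expansion of the rejection threshold and of the FDP with remainder $O_{\mathbb P}(n^{-3/4})$. Its proof combines Stute's [13] exponential bound for the oscillations of an empirical process with a separate estimate for the dependent part. It then expands the threshold and substitutes the result into the linearized FDP, where the threshold terms cancel.

For independent tests, Genovese and Wasserman [6] developed the empirical process approach, and Chi [3] analyzed $R$ by means of Kiefer's theorem on the Bahadur representation. Central limit theorems (CLTs) for the FDP were proved by Neuvial [9] with the functional delta method and by Izmirlian [7] with randomly stopped processes. Kluger and Owen [8] treated correlated test statistics. These CLTs start from a functional limit theorem and give no rate for the remainder.

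In this paper we use a more direct argument. At the BH threshold, the FDP is exactly $\alpha$ times the value of a reverse martingale. The dependence among the $H_i$ affects only the starting value of this martingale. Doob's inequality on a fixed interval locates the threshold to within $n^{-1/2}$, and the same inequality on an interval of that length gives the remainder $n^{-3/4}$. The expansions thus need only Lemma 1 and Section 4.2. That of the FDP needs neither the expansion of the threshold nor a bounded density.

The martingale is classical (Shorack and Wellner [10]). Storey, Taylor and Siegmund [12] combined it with the same identity to prove control of the mean of the FDP. Ferreira and Zwinderman [5] and Ditzhaus and Janssen [4] studied higher moments. Our contribution is to use the martingale locally, in place of the oscillation theory.

Section 2 states the four theorems of [14], with their original numbering. Some of the printed statements omit hypotheses, and one limit law is incorrect; we indicate each change. Section 3 gives examples and counterexamples, and Section 4 contains the proofs.

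**2. Main results.** Let $G$ be a continuous distribution function on $[0,1]$ with $G(0)=0$. The model of [14] is

$$X_i=(1-H_i)U_i+H_iG^{-1}(U_i),\tag{1}$$

where the $U_i$ are independent uniform$(0,1)$ variables, independent of $H=(H_1,\dots,H_n)$. Put $N_1=\sum_iH_i$ and $N_0=n-N_1$. We write $\Rightarrow$ for weak convergence and $\mathcal N$ for a standard normal variable.

CONDITION 1. For some $\pi_1=1-\pi_0\in(0,1)$ and $\sigma\ge0$, we have $\zeta_n:=(N_1-n\pi_1)/\sqrt n\Rightarrow\sigma\mathcal N$.

This holds along any sequence of cubes in Condition 1 of [14]. We do not need the stationarity, the variance bound or the bounded density assumed there. If $\pi_1$ is $0$ or $1$ in the setting of [14], one of the two groups of hypotheses is empty and is simply left out of the proofs.

Define

$$\Lambda_n(t)=\frac1n\sum_{i=1}^n(1-H_i)\mathbf 1_{X_i\le t},\qquad \Delta_n(t)=\frac1n\sum_{i=1}^nH_i\mathbf 1_{X_i\le t},\qquad F_n=\Lambda_n+\Delta_n.\tag{2}$$

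Their limits are $\Lambda(t)=\pi_0t$, $\Delta(t)=\pi_1G(t)$ and $F=\Lambda+\Delta$. Let $f=F'$. A hypothesis on $f(t)$ includes the existence of that derivative.

THEOREM 1. *Under Condition 1, in $\mathcal D^2[0,1]$,*

$$\sqrt n\,(\Lambda_n-\Lambda,\ \Delta_n-\Delta)\Rightarrow\big(\sqrt{\pi_0}B_0(t)-\sigma\mathcal Nt,\ \sqrt{\pi_1}B_1(G(t))+\sigma\mathcal NG(t)\big)_{0\le t\le1},\tag{3}$$

*where $B_0,B_1$ are Brownian bridges and $B_0,B_1,\mathcal N$ are independent.*

The BH threshold and its population version are

$$\nu_{\rm BH}=\sup\{t\in[0,1]:t/\alpha\le F_n(t)\},\qquad \nu_0=\sup\{t\in[0,1]:t/\alpha\le F(t)\}.$$

As we recall in Section 4, the rejected $p$-values are those not exceeding $\nu_{\rm BH}$, and

$$F_n(\nu_{\rm BH})=\nu_{\rm BH}/\alpha=R/n.\tag{4}$$

THEOREM 2. *Let Condition 1 hold.*

(i) *If $\nu_0>0$ and $f(\nu_0)<1/\alpha$, then*

$$\nu_{\rm BH}-\nu_0=\frac{F_n(\nu_0)-\nu_0/\alpha}{\alpha^{-1}-f(\nu_0)}+r_n\tag{5}$$

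*with $r_n=o_{\mathbb P}(n^{-1/2})$, and $\sqrt n(\nu_{\rm BH}-\nu_0)$ has a centered normal limit. Moreover, $r_n=O_{\mathbb P}(n^{-3/4})$ if*

$$\rho(u):=F(\nu_0+u)-F(\nu_0)-f(\nu_0)u=O(|u|^{3/2}).\tag{6}$$

(ii) *If $\nu_0=0$ and $f(0)<1/\alpha$, then $R=O_{\mathbb P}(1)$.*

(iii) *If $\nu_0=0$, $f(0)=1/\alpha$ and $c_0=-f'(0)/[2\sqrt{f(0)}]>0$, then, for a standard Brownian motion $W$,*

$$n^{1/3}\nu_{\rm BH}\Rightarrow L:=\sup\{x\ge0:W(x)\ge c_0x^2\}.\tag{7}$$

The assumption $f(0)>1/\alpha$ made in [14] for part (i) implies $\nu_0>0$. Condition (6) is not printed there, but display (35) of that paper uses the stronger bound $\rho(u)=O(u^2)$. The hypothesis $\nu_0=0$ in (ii) and (iii) is also not printed; it follows from the other hypotheses when $G$ is concave. Section 3.2 shows that neither addition can be dropped. The limit (7) differs from the printed one; see Section 3.3.

For the error proportions, put $\tilde\Delta_n(t)=N_1/n-\Delta_n(t)$, $\tilde\Delta(t)=\pi_1-\Delta(t)$ and

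$$\Gamma_n(t)=\frac{\Lambda_n(t)}{F_n(t)\vee n^{-1}},\qquad \Xi_n(t)=\frac{\tilde\Delta_n(t)}{[1-F_n(t)]\vee n^{-1}},\qquad \Xi(t)=\frac{\tilde\Delta(t)}{1-F(t)}.$$

Then $\Gamma_n(\nu_{\rm BH})$ is the FDP and $\Xi_n(\nu_{\rm BH})$ is the false nondiscovery proportion.

THEOREM 3. *Let Condition 1 hold, and suppose that $\nu_0>0$ and $f(\nu_0)<1/\alpha$.*

(i) *The FDP satisfies*

$$\Gamma_n(\nu_{\rm BH})-\alpha\pi_0=\frac{\alpha}{\nu_0}[\Lambda_n(\nu_0)-\Lambda(\nu_0)]+O_{\mathbb P}(n^{-3/4}).\tag{8}$$

*Hence $\sqrt n[\Gamma_n(\nu_{\rm BH})-\alpha\pi_0]\Rightarrow\sigma_0\mathcal N$, where $\sigma_0^2=\alpha^2[\sigma^2+\pi_0(1-\nu_0)/\nu_0]$.*

(ii) *With $q=1-\nu_0/\alpha$ and $c=q+\pi_0(\alpha-1)/[1-\alpha f(\nu_0)]$,*

$$\Xi_n(\nu_{\rm BH})-\Xi(\nu_0)=\frac{c[F_n(\nu_0)-F(\nu_0)]}{q^2}+\frac{\tilde\Delta_n(\nu_0)-\tilde\Delta(\nu_0)}{q}+O(|r_n|)+O_{\mathbb P}(n^{-3/4}).\tag{9}$$

*Hence $\sqrt n[\Xi_n(\nu_{\rm BH})-\Xi(\nu_0)]$ has a centered normal limit. Under (6), the whole remainder is $O_{\mathbb P}(n^{-3/4})$.*

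Part (i) does not require (6). Formula (9) is formula (14) of [14] with two misprints corrected: the free argument $t$ should be $\nu_0$, and $\Delta_n$ should be $\tilde\Delta_n$.

Finally, let $b_n\asymp n^{-1/3}$, and let $\hat\pi_0=[1-F_n(1-b_n)]/b_n$ be Storey's [11] estimator. Define

$$\nu_{\rm PI}=\sup\{t\in[0,1]:t\hat\pi_0/\alpha\le F_n(t)\},\qquad \nu_*=\sup\{t\in[0,1]:t\pi_0/\alpha\le F(t)\}.$$

We list the hypotheses that the proof in [14] uses, not all of which appear in its statement.

THEOREM 4. *Let Condition 1 hold, with $\alpha<\pi_0$, $\nu_*>0$ and $f(\nu_*)<\pi_0/\alpha$. Suppose that $F(\nu_*+u)=F(\nu_*)+f(\nu_*)u+O(u^2)$ and $1-G(1-b)=O(b^2)$. Then*

$$\nu_{\rm PI}-\nu_*=\frac{\nu_*(\pi_0-\hat\pi_0)}{\pi_0-\alpha f(\nu_*)}+\frac{F_n(\nu_*)-F(\nu_*)}{\pi_0/\alpha-f(\nu_*)}+O_{\mathbb P}(n^{-2/3}),\tag{10}$$

*and $\Gamma_n(\nu_{\rm PI})-\alpha=\alpha(1-\hat\pi_0/\pi_0)+O_{\mathbb P}(n^{-1/2})$.*

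**3. Examples and counterexamples.**

3.1. *Markov hypotheses.* Let $(H_i)$ be a stationary two-state Markov chain with second eigenvalue $\theta\in(-1,1)$. Condition 1 holds with $\sigma^2=\pi_0\pi_1(1+\theta)/(1-\theta)$. For one-sided normal tests with shift $\mu>0$, we have $G(t)=\Phi(\Phi^{-1}(t)+\mu)$, where $\Phi$ is the standard normal distribution function. This $G$ is strictly concave with infinite slope at $0$, so Theorems 2(i) and 3 apply at every level $\alpha$. Its density is unbounded, so it is not covered by [14].

3.2. *The added hypotheses in Theorem 2.* Let $f\ge\pi_0$ be a continuous, strictly decreasing density on $[0,1]$ such that $f(t_0+u)=f(t_0)-\operatorname{sgn}(u)|u|^{1/4}$ near an interior point $t_0$. Take $\alpha=t_0/F(t_0)$. Then $\nu_0=t_0$ and $f(0)>1/\alpha>f(\nu_0)$, while $\rho(u)=-\frac45|u|^{5/4}$ for small $|u|$. The limit of $\sqrt n(\nu_{\rm BH}-\nu_0)$ is nondegenerate. By (16) below, $r_n$ is therefore of exact order $n^{-5/8}$, and the bound $O_{\mathbb P}(n^{-3/4})$ fails.

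Next, if $\nu_0>0$, Theorem 1 gives $\mathbb P[F_n(\nu_0)\ge\nu_0/\alpha]\to1/2$. On this event $R\ge n\nu_0/\alpha$, so the conclusions of (ii) and (iii) fail. The behavior of $f$ at $0$ does not exclude this case. For example, take $\pi_0=1/2$, $\alpha=0.1$ and $G$ uniform on $[0.01,0.02]$.

3.3. *The critical level.* Formula (12) of [14] gives $[\max(\mathcal N/c_0,0)]^{2/3}$ as the limit in (7). That variable has an atom of mass $1/2$ at zero, whereas $L>0$ almost surely by the law of the iterated logarithm. The printed limit is thus incorrect, even for smooth concave $G$. Its derivation treats $t>\nu_{\rm BH}$ as equivalent to $F_n(t)<t/\alpha$, but $F_n$ can return to the line at a later point. The order $n^{2/3}$ of $R$ is unaffected and agrees with Chi [3], Theorem 2.3.

**4. Proofs.** We first verify (4). Let $\lambda\ge1$ and $\tau=\sup\{t\in[0,1]:\lambda t\le F_n(t)\}$. Monotonicity gives $\lambda\tau\le F_n(\tau)$. The point $t=F_n(\tau)/\lambda$ then lies in $[\tau,1]$ and satisfies $\lambda t\le F_n(t)$, so $t=\tau$. Thus $F_n(\tau)=\lambda\tau$, and the same argument applies to $F$. For $\lambda=1/\alpha$, it follows that $n\tau/\alpha$ is the largest integer $k$ with $nF_n(\alpha k/n)\ge k$, which is $R$.

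For $j=0,1$ and $0<u\le1$, define

$$S_j(u)=\#\{i:H_i=j,\ U_i\le u\},\qquad Z_j(u)=\frac{S_j(u)}{nu}-\pi_j,$$

and put $Z_j(0)=0$. By (1),

$$\Lambda_n(t)-\Lambda(t)=tZ_0(t),\qquad D_n(t):=F_n(t)-F(t)=tZ_0(t)+G(t)Z_1(G(t)).\tag{11}$$

We use Doob's inequality in its weak form. If $M$ is a martingale whose paths are continuous from one side and whose terminal value is $M_*$, then $\mathbb P(\sup|M|\ge x)\le x^{-p}\,\mathbb E|M_*|^p$ for $p\ge1$.

LEMMA 1. *For $0<v\le w\le1$ and $x>0$,*

$$\mathbb P\Big(\sup_{v\le u\le w}|Z_j(u)-Z_j(w)|\ge x\Big)\le\frac{1}{nx^2}\Big(\frac1v-\frac1w\Big).\tag{12}$$

*Under Condition 1, it follows that:*

(i) *$\sup_{a_n\le u\le1}|Z_j(u)|=O_{\mathbb P}((na_n)^{-1/2})$ for any sequence $a_n\in(0,1]$;*

(ii) *if $s\in(0,1]$, $\delta_n\to0$ and the random points $T_n\in[0,1]$ satisfy $T_n-s=O_{\mathbb P}(\delta_n)$, then $Z_j(T_n)-Z_j(s)=O_{\mathbb P}(\sqrt{\delta_n/n})$.*

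PROOF. Given $H$ and the variables $U_i\vee w$, the $U_i$ that do not exceed $w$ are independent and uniform on $(0,w)$. So $S_j(v)$ is conditionally binomial with parameters $S_j(w)$ and $v/w$. Hence $Z_j(u)$ is a martingale as $u$ decreases. Since $\mathbb ES_j(w)\le nw$,

$$\mathbb E[Z_j(v)-Z_j(w)]^2=\frac{\mathbb ES_j(w)}{n^2v^2}\,\frac vw\Big(1-\frac vw\Big)\le\frac1n\Big(\frac1v-\frac1w\Big).$$

Doob's inequality gives (12). For (i), take $w=1$ and note that $|Z_j(1)|=|\zeta_n|/\sqrt n$. For (ii), take $v=s-K\delta_n$ and $w=(s+K\delta_n)\wedge1$, with $K$ so large that $T_n\in[v,w]$ with probability as close to $1$ as desired. □

The next lemma is classical and is not needed for any of the expansions. We include a proof because the same martingale supplies one.

LEMMA 2. *Let $\beta_m(u)=m^{-1/2}\sum_{i\le m}(\mathbf 1_{U_i\le u}-u)$, and let $m\to\infty$.*

(i) *The process $\beta_m$ converges weakly to a Brownian bridge.*

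(ii) *If $\delta\to0$ and $m\delta\to\infty$, then $\delta^{-1/2}\beta_m(\delta\,\cdot)$ converges weakly to a Brownian motion on each compact interval.*

PROOF. Put $\delta=1$ in case (i). By scaling, it suffices to treat $\delta^{-1/2}\beta_m(\delta\,\cdot)$ on $[0,1]$. Its covariance function is $s\wedge t-\delta st$, and its finite-dimensional distributions converge by Lindeberg's CLT.

Cut $[0,\delta]$ into $k\ge2$ intervals of length $h=\delta/k$. On each of them the oscillation of $\beta_m$ has the same law as on $[1-h,1]$, where it is at most $2\sup|\beta_m(u)/u|$. As in Lemma 1, $\beta_m(u)/u$ is a reverse martingale, and the binomial fourth moment gives $\mathbb E\beta_m(1-h)^4\le3h^2+h/m$. By Doob's inequality with $p=4$, the probability that one of the $k$ oscillations exceeds $2x\sqrt\delta$ is at most

$$\frac{16k(3h^2+h/m)}{x^4\delta^2}=\frac{16}{x^4}\Big(\frac3k+\frac1{m\delta}\Big).$$

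This tends to $0$ as $m\to\infty$ and then $k\to\infty$, which is the modulus criterion for tightness ([2], Theorem 15.5). □

4.1. *Proof of Theorem 1.* Let $\beta^{(j)}$ be the uniform empirical process of the $U_i$ with $H_i=j$. Then

$$\begin{aligned}\sqrt n[\Lambda_n(t)-\Lambda(t)]&=\sqrt{N_0/n}\,\beta^{(0)}(t)-\zeta_nt,\\ \sqrt n[\Delta_n(t)-\Delta(t)]&=\sqrt{N_1/n}\,\beta^{(1)}(G(t))+\zeta_nG(t).\end{aligned}\tag{13}$$

Given $H$, the two processes $\beta^{(j)}$ are independent, with sample sizes $N_j=n\pi_j+o_{\mathbb P}(n)$. By Lemma 2(i), $\mathbb E[\varphi(\beta^{(0)},\beta^{(1)})\mid H]\to\mathbb E\varphi(B_0,B_1)$ in probability for every bounded continuous $\varphi$. Since $\zeta_n$ is a function of $H$, we get $(\beta^{(0)},\beta^{(1)},\zeta_n)\Rightarrow(B_0,B_1,\sigma\mathcal N)$ with independent components. The continuous mapping theorem gives (3). □

4.2. *Proof of Theorems 2(i) and 3.* Write $\nu=\nu_{\rm BH}$ and $\psi(t)=t/\alpha-F(t)$. Then $\psi(\nu_0)=0$, and (4) reads $\psi(\nu)=D_n(\nu)$.

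The ratio $\psi(t)/(t-\nu_0)$ extends continuously to $\nu_0$ and is positive on $[\nu_0,1]$. It is therefore at least some $\kappa>0$ on an interval $[a,1]$ with $0<a<\nu_0$. In particular $\psi(a)<0$, so $F(a)>a$ and $G(a)>0$. By (11) and Lemma 1(i), $\sup_{[a,1]}|D_n|=O_{\mathbb P}(n^{-1/2})$. Thus, with probability tending to $1$, we have $F_n(a)>a/\alpha$, hence $\nu\ge a$, and

$$\kappa|\nu-\nu_0|\le|\psi(\nu)|=|D_n(\nu)|=O_{\mathbb P}(n^{-1/2}).\tag{14}$$

Since $G$ is differentiable at $\nu_0$, also $G(\nu)-G(\nu_0)=O_{\mathbb P}(n^{-1/2})$. Lemma 1(ii) now gives

$$Z_0(\nu)=Z_0(\nu_0)+O_{\mathbb P}(n^{-3/4}),\qquad Z_1(G(\nu))=Z_1(G(\nu_0))+O_{\mathbb P}(n^{-3/4}).\tag{15}$$

All three expansions follow from (15).

*The FDP.* By (4) and (11), on $\{\nu>0\}$ we have the exact identity

$$\Gamma_n(\nu)=\alpha\Lambda_n(\nu)/\nu=\alpha\pi_0+\alpha Z_0(\nu).$$

Together with (15), this is (8).

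*The threshold.* By (11), (14) and (15), $D_n(\nu)=D_n(\nu_0)+O_{\mathbb P}(n^{-3/4})$. Also $D_n(\nu)=\psi(\nu)=[\alpha^{-1}-f(\nu_0)](\nu-\nu_0)-\rho(\nu-\nu_0)$. Hence (5) holds with

$$r_n=\frac{\rho(\nu-\nu_0)}{\alpha^{-1}-f(\nu_0)}+O_{\mathbb P}(n^{-3/4}).\tag{16}$$

Both bounds on $r_n$ follow from (14).

*The false nondiscovery proportion.* Note that $q=1-F(\nu_0)>0$. Put $y=\nu-\nu_0$ and $e=D_n(\nu_0)+\tilde\Delta_n(\nu_0)-\tilde\Delta(\nu_0)$; both are $O_{\mathbb P}(n^{-1/2})$. We have $N_0/n-\Lambda_n(\nu_0)=\pi_0(1-\nu_0)-e$. By (15), $\Lambda_n(\nu)=\Lambda_n(\nu_0)+\pi_0y+O_{\mathbb P}(n^{-3/4})$. So, with probability tending to $1$,

$$1-\Xi_n(\nu)=\frac{N_0/n-\Lambda_n(\nu)}{1-\nu/\alpha}=\frac{\pi_0(1-\nu_0)-e-\pi_0y+O_{\mathbb P}(n^{-3/4})}{q-y/\alpha}.$$

Since $1-\Xi(\nu_0)=\pi_0(1-\nu_0)/q$ and $\alpha q=\alpha-\nu_0$, this gives

$$\Xi_n(\nu)-\Xi(\nu_0)=\frac eq+\frac{\pi_0(\alpha-1)}{\alpha q^2}\,y+O_{\mathbb P}(n^{-3/4}).$$

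Substituting (5) for $y$ yields (9).

The leading terms in (5), (8) and (9) are linear in the values of $\Lambda_n-\Lambda$ and $\Delta_n-\Delta$ at $\nu_0$ and $1$. The three CLTs, and the formula for $\sigma_0^2$, follow from the finite-dimensional part of Theorem 1. □

4.3. *Proof of Theorem 2(ii) and (iii).* Keep the notation $\nu$ and $\psi$. Let $k=1$ in case (ii) and $k=2$ in case (iii). The function $\psi(t)/t^k$ is continuous and positive on $(0,1]$ and has a positive limit at $0$. So $\psi(t)\ge\kappa t^k$ for some $\kappa>0$.

We have $G(t)\le t/(\alpha\pi_1)$, and we may assume that $G(t)\ge\eta t$ for some $\eta\in(0,1]$. In case (iii) this holds because $G'(0)>1$. In case (ii), replace $G(t)$ by $G(t)\vee\eta t$ with $\eta=1\wedge(\kappa/2)$. This can only increase $\nu$, and it at most halves $\kappa$.

By (11) and Lemma 1(i), for any $a_n\in(0,1]$ we have, on $\{\nu\ge a_n\}$,

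$$\kappa a_n^{k-1}\le\frac{\psi(\nu)}{\nu}\le\sup_{a_n\le t\le1}\frac{|D_n(t)|}{t}=O_{\mathbb P}((na_n)^{-1/2}).$$

Hence $\mathbb P(\nu\ge a_n)\to0$ whenever $na_n^{2k-1}\to\infty$. That is, $\nu=O_{\mathbb P}(n^{-1/(2k-1)})$. By (4), this proves (ii).

For (iii), put $\varepsilon=n^{-1/3}$ and

$$Y_n(x)=n^{2/3}[F_n(\varepsilon x)-\varepsilon x/\alpha]=\varepsilon^{-1/2}\sqrt n\,D_n(\varepsilon x)-\varepsilon^{-2}\psi(\varepsilon x).$$

Insert (13). Uniformly on compact intervals, the terms containing $\zeta_n$ contribute $O_{\mathbb P}(\varepsilon^{1/2})$, while $G(\varepsilon x)/\varepsilon\to G'(0)x$ and $\varepsilon^{-2}\psi(\varepsilon x)\to-f'(0)x^2/2$. Apply Lemma 2(ii) given $H$, as in Section 4.1. The two resulting Brownian motions are independent, and their variance rates add up to $\pi_0+\pi_1G'(0)=f(0)$. So $Y_n(x)\Rightarrow\sqrt{f(0)}\,[W(x)-c_0x^2]$ on compact intervals.

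The function $Y_n$ is upper semicontinuous, so it attains its maximum on compact intervals. For $0<z<K$,

$$\{z\le\nu/\varepsilon\le K\}\subset\Big\{\max_{[z,K]}Y_n\ge0\Big\}\subset\{\nu/\varepsilon\ge z\}.$$

The maximum of $W(x)-c_0x^2$ over $[z,K]$ has no atom, being $W(z)$ plus an independent variable. The probability of the middle event therefore converges to $\mathbb P(\max_{[z,K]}[W(x)-c_0x^2]\ge0)$. This increases to $\mathbb P(L\ge z)$ as $K\to\infty$. Since $\nu/\varepsilon=O_{\mathbb P}(1)$, we obtain $\mathbb P(\nu/\varepsilon\ge z)\to\mathbb P(L\ge z)$ for every $z>0$, which proves (7). □

4.4. *Proof of Theorem 4.* Given $H$, the count $nb_n\hat\pi_0$ has mean $N_0b_n+O(nb_n^2)$ and variance $O(nb_n)$. Thus $\hat\pi_0-\pi_0=O_{\mathbb P}(n^{-1/3})$.

Put $\lambda=\pi_0/\alpha>1$, $\hat\lambda=\hat\pi_0/\alpha$, $\nu=\nu_{\rm PI}$ and $\psi(t)=\lambda t-F(t)$. Choose $a$ and $\kappa$ as in Section 4.2, with $\nu_*$ in place of $\nu_0$. With probability tending to $1$, we have $\hat\lambda>1$ and $F_n(a)>\hat\lambda a$. Then $\nu\ge a$ and $F_n(\nu)=\hat\lambda\nu$, that is,

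$$\psi(\nu)=D_n(\nu)-(\hat\lambda-\lambda)\nu.$$

As in (14), $\nu-\nu_*=O_{\mathbb P}(n^{-1/3})$. By (11) and Lemma 1, the right side equals $D_n(\nu_*)-(\hat\lambda-\lambda)\nu_*+O_{\mathbb P}(n^{-2/3})$. The left side equals $[\lambda-f(\nu_*)](\nu-\nu_*)+O_{\mathbb P}(n^{-2/3})$. This proves (10).

Finally,

$$\Gamma_n(\nu)=\frac{\pi_0+Z_0(\nu)}{\hat\lambda}=\frac{\alpha\pi_0}{\hat\pi_0}+O_{\mathbb P}(n^{-1/2}),$$

and $\pi_0/\hat\pi_0-1=1-\hat\pi_0/\pi_0+O_{\mathbb P}(n^{-2/3})$. □
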